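\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\lev}{lev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Real graded division algebras]{A Short Proof of the Classification of Real Graded Division Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Bahturin--Zaicev classification, up to equivalence, of finite-dimensional real graded division algebras with an arbitrary abelian grading group.
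\end{abstract}

\maketitle

\section{Introduction}

All algebras below are associative, unital and of finite dimension over $\R$, and all grading groups are abelian. A graded algebra is a \textit{graded division algebra} when its nonzero homogeneous elements are all invertible. These algebras take the place of division algebras in the graded form of Wedderburn's theorem; see \cite[Chapter 2]{EK}.

Those which are simple as algebras were classified in \cite{BZ16} and \cite{RE}. The general classification up to equivalence is due to Bahturin and Zaicev \cite{BZ}. Later, Bahturin, Elduque and Kochetov \cite{BEK} gave a classification up to graded isomorphism; for equivalence they refer to \cite{BZ}. We know of no other proof of the classification up to equivalence.

Here we prove the whole classification again. Theorem \ref{tPauli} covers the algebras whose identity component is a central copy of $\C$. Theorem \ref{tList} covers those whose identity component is $\R$ or a noncentral copy of $\C$, and Theorem \ref{tQuat} those whose identity component is $\H$. Together they are the five classification theorems of \cite{BZ}, as Remark \ref{rDict} explains.

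The difficulty lies in Theorem \ref{tList}. In \cite{BZ}, the commutative, the 1-dimensional and the noncentral 2-dimensional cases are treated in turn. The list is reduced through many separate equivalences, and its entries are told apart by an induction on the exponent of the group and by counting solutions of systems of equations, case by case. We treat the imaginary unit of the identity component as one more generator, of ``level $0$'', so that the three cases become one. A single generator, chosen to be maximal in a lexicographic order, then absorbs the signs of the others (Proposition \ref{pReduce}). Its position in that order is an invariant (Lemma \ref{lType}), and the remaining parameters are read from dimensions of centralizers (Lemma \ref{lLevels}). No solutions have to be counted.

Several ingredients come from \cite{BZ}: the basic algebras, the pairing argument of Proposition \ref{pPair}, substitutions of the kind used in Proposition \ref{pReduce}, and the idea of testing the equation $w^{2^m}=-1$. The easy Sections \ref{sPauli} and \ref{sQuat} also follow that paper. Lemma \ref{lLevels} is a version of the familiar description of a flag relative to an alternating form; compare Blackburn's work \cite{Bl} on $p$-groups with derived subgroup of order $p$. The last step in the proof of Theorem \ref{tList} is the Arf invariant in disguise; see \cite{ER,Ov}. No result of these papers is assumed.

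\section{Preliminaries}\label{sPre}

\subsection{Division gradings}

Let $R=\bigoplus_{g\in G}R_g$ be a graded division algebra. If $0\ne x\in R_g$, then $x^{-1}\in R_{g^{-1}}$ and $R_hx=R_{hg}$ for all $h$. Hence the support is a finite subgroup, and we always take $G$ to be the support. Conjugation by $x$ preserves every component, because $G$ is abelian. The component $R_e$ is a division algebra, so it is $\R$, $\C$ or $\H$ by the Frobenius theorem.

An \textit{equivalence} is an algebra isomorphism that maps each component onto a component. It induces an isomorphism of the supports. If this is the identity map, we have a \textit{graded isomorphism}. A tensor product is graded by the direct product of the grading groups. A tensor product of graded division algebras is again one, provided that at most one factor has identity component larger than $\R$.

Besides the Frobenius theorem and the structure of finite abelian groups, we use two classical facts: every automorphism of the real algebra $\H$ is inner, and $M_p(\R)\not\cong M_q(\H)$ for all $p,q$.

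\subsection{Basic algebras}

For $k,l\ge1$ and $\mu,\nu=\pm1$, put
\begin{align*}
\cC(2^k;\mu)&=(x\mid x^{2^k}=\mu),\\
\cD(2^k,2^l;\mu,\nu)&=(x,y\mid x^{2^k}=\mu,\ y^{2^l}=\nu,\ xy=-yx),\\
\cE(2^k;\mu)&=(J,u\mid J^2=-1,\ u^{2^k}=\mu,\ Ju=-uJ).
\end{align*}
These \textit{basic algebras} are graded by $\ZZ_{2^k}$, $\ZZ_{2^k}\times\ZZ_{2^l}$ and $\ZZ_{2^k}$, respectively. The degrees of $x,y,u$ are the standard generators, and $\deg J=e$. The last two algebras are quotients of skew polynomial rings over $\cC(2^k;\mu)$ and $\C$ by a central monic polynomial. So all three have the expected monomial bases and are graded division algebras. If we forget the gradings, then
\begin{equation}\label{eSmall}
\cD(2,2;1,1)\cong\cE(2;1)\cong M_2(\R),\qquad \cD(2,2;-1,-1)\cong\cE(2;-1)\cong\H.
\end{equation}

An \textit{even algebra} is a tensor product
\[
B=\cD(2^{k_1},2^{l_1};1,1)\ot\cdots\ot\cD(2^{k_s},2^{l_s};1,1)\ot\R K,
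\]
where $s\ge0$, $k_i\le l_i$, and $K$ is a finite abelian group. Its \textit{parameters} are the multiset of pairs $(k_i,l_i)$ and the isomorphism class of $K$. For $m\ge1$ and $1\le l\le\infty$, put
\[
\cO(m,l)=\begin{cases}
\cD(2,2;-1,-1)&\text{if }(m,l)=(1,1),\\
\cC(2^m;-1)&\text{if }l=\infty,\\
\cD(2^m,2^l;-1,1)&\text{otherwise.}
\end{cases}
\]
Pairs are ordered lexicographically: $(n,j)<(m,l)$ if $n<m$, or if $n=m$ and $j<l$.

\section{Pauli gradings}\label{sPauli}

Suppose that $R_e\cong\C$ is central. Identifying $R_e$ with $\C$ makes $R$ a complex algebra with 1-dimensional components. The rule $xy=\beta(g,h)yx$, for $x\in R_g$ and $y\in R_h$, defines an alternating bicharacter $\beta:G\times G\to\C^\times$.

Write $G$ as a direct product of cyclic groups with generators $g_i$ of orders $n_i$, and choose $x_i\in R_{g_i}$ with $x_i^{n_i}=1$. The ordered monomials in the $x_i$ form a complex basis whose multiplication table depends only on $\beta$. So $\beta$ determines $R$ up to a $\C$-linear graded isomorphism. Every alternating bicharacter $\beta$ occurs: take a basis $X_g$ with $X_gX_h=\sigma(g,h)X_{gh}$, where $\sigma$ is the bicharacter with $\sigma(g_i,g_j)=\beta(g_i,g_j)$ for $i<j$ and $\sigma(g_i,g_j)=1$ for $i\ge j$. We denote this algebra, viewed over $\R$, by $\cP(\beta)$.

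\begin{theorem}\label{tPauli}
A graded division algebra with central 2-dimensional identity component is graded isomorphic to some $\cP(\beta)$. Let $\beta,\beta'$ be alternating bicharacters on $G$. Then $\cP(\beta)$ and $\cP(\beta')$ are graded isomorphic if and only if $\beta'\in\{\beta,\overline\beta\}$. They are equivalent if and only if $\beta'\circ(\alpha\times\alpha)\in\{\beta,\overline\beta\}$ for some automorphism $\alpha$ of $G$.
\end{theorem}

\begin{proof}
The first claim was proved above. An equivalence inducing $\alpha$ acts on $\C$ trivially or by conjugation. Applying it to $xy=\beta(g,h)yx$ gives $\beta'\circ(\alpha\times\alpha)\in\{\beta,\overline\beta\}$. Conversely, relabelling the components of $\cP(\beta')$ by $\alpha$ replaces $\beta'$ by $\beta'\circ(\alpha\times\alpha)$, and taking the other identification of the identity component with $\C$ conjugates the bicharacter. Since the bicharacter determines the algebra, the condition is also sufficient. The case $\alpha=\mathrm{id}$ is the claim about graded isomorphism.
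\end{proof}

\section{Graded division algebras with 1-dimensional or noncentral 2-dimensional identity component}\label{sFrames}

In Sections \ref{sFrames}--\ref{sNon}, either $R_e=\R$, or $R_e=\R\oplus\R J$ with $J^2=-1$ and $J$ noncentral. In both cases the central elements of $R_e$ are real. Statements about $J$ are to be ignored in the first case.

\subsection{Reduction to 2-groups}\label{ssTwo}

\begin{lemma}\label{lReal}
There is a graded subalgebra $A\subseteq R$ with $\dim A_g=1$ for all $g\in G$. Its homogeneous elements commute or anticommute with one another and with $J$.
\end{lemma}

\begin{proof}
If $R_e=\R$, take $A=R$. Otherwise choose a homogeneous $u$ that does not commute with $J$, and let $\varphi$ be conjugation by $u$. On $R_e\cong\C$ it is complex conjugation. The element $u^{|G|}\in R_e$ is fixed by $\varphi$, so it is real, and $\varphi$ has finite order. On a component $R_ex$ we have $\varphi(zx)=\overline zcx$ for some $c\in R_e$, and the finite order forces $|c|=1$. Thus $\varphi$ is a reflection of each of the planes $R_g$, and we take for $A$ its algebra of fixed points.

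For nonzero homogeneous $x,y\in A$ we have $xyx^{-1}=\lambda y$ with $\lambda\in\R$. As $x^{|G|}$ is real, $\lambda^{|G|}=1$ and $\lambda=\pm1$. Finally, $xJx^{-1}\in R_e$ has square $-1$, so it is $\pm J$.
\end{proof}

Write $G=G_2\times N$, where $G_2$ is a 2-group and $|N|$ is odd. For $g\in N$ there is a unique $a_g\in A_g$ with $a_g^{|N|}=1$. Since $|N|$ is odd, $a_g$ anticommutes with no nonzero element, so it is central by Lemma \ref{lReal}. Uniqueness then gives $a_ga_h=a_{gh}$. Hence
\[
R\cong\Bigl(\bigoplus_{g\in G_2}R_g\Bigr)\ot\R N.
\]
An equivalence preserves the first factor and the isomorphism class of $N$, and $\R N$ can be absorbed into the factor $\R K$ of an even algebra. So, \textit{in the proofs up to the end of Section \ref{sNon}, we assume that $G$ is a 2-group.}

\subsection{Frames}

A \textit{frame} of $R$ is a set consisting of homogeneous elements $x_1,\ldots,x_q$, together with $J$ if $R_e\ne\R$, such that:
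\begin{itemize}
\item $G$ is the direct product of the cyclic groups generated by the degrees of the $x_i$, of orders $2^{k_i}>1$;
\item $x_i^{2^{k_i}}=\pm1$ for all $i$;
\item any two members commute or anticommute.
\end{itemize}
Frames exist: choose the $x_i$ in $A$ and rescale them.

The \textit{level} of a member is $\lev x_i=k_i$, $\lev J=0$. Its \textit{height} is $h(x)=\max(\lev x,1)$. Thus $x^{2^{h(x)}}=\pm1$, and we call $x$ \textit{even} if the sign is $+$ and \textit{odd} if it is $-$. In particular, $J$ is odd. The monomials $\prod x^{a_x}$ with $0\le a_x<2^{h(x)}$, taken in a fixed order of the members, form a basis of $R$. The square of any monomial is central.

\begin{lemma}\label{lMove}
Let $x,y$ be distinct members of a frame, with $k=\lev x\ge1$. Put $w=y$ if $\lev y\le k$, and $w=y^{2^{\lev y-k}}$ otherwise. Replacing $x$ by $xw$ gives a frame, in which $xw$ has level $k$. If $k\ge2$ or $xw=wx$, then $(xw)^{2^k}=x^{2^k}w^{2^k}$.
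\end{lemma}

\begin{proof}
We have $w^{2^k}=\pm1$. So multiplying $\deg x$ by $\deg w$, and keeping the other cyclic generators, defines an automorphism of $G$. The rest follows from $(xw)^2=\pm x^2w^2$, since $x^2$ and $w^2$ are central.
\end{proof}

All replacements below are instances of this lemma. A frame is \textit{paired} if each member $x$ anticommutes with at most one other member. That member is the \textit{partner} of $x$ and is written $x'$. If $x$ has no partner, it is central, and we set $\lev x'=\infty$.

\begin{proposition}\label{pPair}
The algebra $R$ has a paired frame.
\end{proposition}

\begin{proof}
Take any frame. If all members are central, we are done. Otherwise let $x$ be a noncentral member of least level; this is $J$ if $J$ is present. Let $y$ have least level among the members that anticommute with $x$. For each other member $z$, replace $z$ by $zy$ if it anticommutes with $x$, and then multiply it by $x$ if it anticommutes with $y$. The choice of $x$ and $y$ makes these replacements legitimate. Now all other members commute with $x$ and $y$, and we repeat the process on them.
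\end{proof}

A paired frame exhibits $R$ as a tensor product of basic algebras. The pair containing $J$ generates an algebra $\cE$, each other pair an algebra $\cD$, and each central member an algebra $\cC$. Conversely, the standard generators of the algebras listed in the next proposition form paired frames.

\section{Equivalence}\label{sEq}

The \textit{type} of a member $x$ of a paired frame is the pair $(h(x),\lev x')$. For example, in $\cE(2^k;\mu)$ the member $J$ has type $(1,k)$ and $u$ has type $(k,0)$.

\begin{proposition}\label{pReduce}
The algebra $R$ is equivalent to one of the following, with $B$ even:
\begin{enumerate}
\item $B$;
\item $\cO(m,l)\ot B$;
\item $\cE(2^k;\mu)\ot B$;
\item $\cE(2^k;1)\ot\cO(m,l)\ot B$, where $(m,l)>(1,k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a paired frame. If all members are even, we have (1). Otherwise fix an odd member $y$ of largest type $(m,l)$, taking $y=J$ if $J$ has this type.

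\textit{Step 1: all members other than $J,y,y'$ can be made even.} Let $x$ be such a member which is odd, of type $(n,j)\le(m,l)$.

If $n<m$, replace $x$ by $xy^{2^{m-n}}$. The extra factor is central, so the pairing is unchanged.

If $n=m$, then $j\le l$. Replace $x$ by $xy$. If $y$ has a partner, then so does $x$, and we also replace $y'$ by $y'x'$. This is legitimate: $\lev x'\le\lev y'$, and $y'\ne J$, since otherwise $j=l=0$ and $x=y$. Among $xy,\,x',\,y,\,y'x'$ the only anticommuting pairs are $\{xy,x'\}$ and $\{y,y'x'\}$, so the frame is still paired.

In both cases the new $x$ is even, all types are preserved, and no member other than $x$ and $y'$ has changed. We repeat this for every such $x$.

Note that if $m<l<\infty$, then $y'$ is even at the start, by the choice of $y$, and it stays even. Indeed, each factor $x'$ by which it is multiplied is either even of level at most $l$, or odd of height at most $m$, so $(x')^{2^l}=1$.

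\textit{Step 2: the partner of $y$.} Suppose that $y'\ne J$ is now odd. By the last remark, $1\le l\le m$. If $l<m$, replace $y'$ by $y'y^{2^{m-l}}$. If $l=m\ge2$, replace $y'$ by $y'y$. This makes $y'$ even and preserves the pairing. So $y'$ remains odd only if $y'=J$ or $(m,l)=(1,1)$.

\textit{Step 3: conclusion.} Suppose that $J$ is absent. Then we have (2), unless $(m,l)=(1,1)$ and $y'$ is even. In that case $(yy')^2=1$, and replacing $y$ by $yy'$ gives (1).

Suppose that $J$ is present, with partner of level $k$. If $J$ is $y$ or $y'$, we have (3). Otherwise $(m,l)>(1,k)\ge(1,1)$ by the choice of $y$. Then $y$ and $J$ are the only odd members, and we have (4).
\end{proof}

\section{Nonequivalence}\label{sNon}

For $i\ge0$, let $R^{(i)}$ be the sum of the components $R_g$ with $g^{2^i}=e$. Equivalences preserve these subalgebras. Given a frame, $R^{(i)}$ is spanned by the basis monomials all of whose factors $x^{a_x}$ lie in $R^{(i)}$. This allows every exponent $a_x$ when $\lev x\le i$, and only even exponents when $\lev x>i$. In particular, \textit{an element commutes with $R^{(i)}$ if and only if it commutes with all members of level at most $i$.}

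\subsection{Levels}

\begin{lemma}\label{lLevels}
For $i\ge0$ and $0\le j\le\infty$, the number of members $x$ of a paired frame with $\lev x=i$ and $\lev x'=j$ depends only on the equivalence class of $R$.
\end{lemma}

\begin{proof}
For finite $i,j$, let $n_{ij}$ be the number of members with $\lev x\le i$ and $\lev x'\le j$. Let $Z_{ij}$ be the centralizer of $R^{(j)}$ in $R^{(i)}$. Conjugation by $x'$ multiplies a basis monomial by $(-1)^{a_x}$. So $Z_{ij}$ is spanned by the basis monomials of $R^{(i)}$ in which $a_x$ is even whenever $\lev x'\le j$. This condition is automatic if $\lev x>i$, and otherwise it halves the number of choices for $a_x$. Therefore
\[
\dim R^{(i)}=2^{n_{ij}}\dim Z_{ij},
\]
and $n_{ij}$ is an invariant. For finite $j$, the required number is $n_{ij}-n_{i-1,j}-n_{i,j-1}+n_{i-1,j-1}$, where terms with a negative index are zero. The case $j=\infty$ follows by subtraction, because $R_e$ and $G$ determine the total number of members of each level.
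\end{proof}

\subsection{The largest odd type}

Let $m\ge1$ and $0\le l\le\infty$. Say that $(m,l)$ is \textit{realized} in $R$ if there is a homogeneous element $w$ such that
\[
w^2\text{ is central},\qquad w^{2^m}=-1,\qquad w\text{ commutes with }R^{(j)}\text{ for all }0\le j<l.
\]
This property is preserved by equivalences.

\begin{lemma}\label{lType}
Let $\tau$ be the largest among $(1,1)$ and the types of the odd members of a paired frame. Then $\tau$ is the largest among $(1,1)$ and the realized pairs. In particular, it depends only on the equivalence class of $R$.
\end{lemma}

\begin{proof}
An odd member realizes its own type. Conversely, let $w$ realize a pair $(m,l)>(1,1)$. We must find an odd member of type at least $(m,l)$.

Write $w=zv$, where $z\in R_e$ and $v$ is a monomial. If $v$ commutes with $R_e$, then $z^2=w^2v^{-2}$ is central and hence real, so $z\in\R\cup\R J$. If not, then $w$ anticommutes with $J$, so $l=0$. In this case $w^2=|z|^2v^2$, and $|z|v$ realizes the same pair. Thus we may assume that $w=c\prod x^{a_x}$ with $c\in\R$.

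Since $w\in R^{(m)}$, each factor $x^{a_x}$ lies in $R^{(m)}$, and so $2^{h(x)}$ divides $2^ma_x$. We claim that
\begin{equation}\label{ePower}
-1=w^{2^m}=c^{2^m}\prod x^{2^ma_x}.
\end{equation}
For $m\ge2$ this follows from $w^2=\pm c^2\prod x^{2a_x}$, where all factors are central. If $m=1$, then $l\ge2$, so $w$ commutes with $R^{(1)}$ and hence with each of its own factors. The factor $x^{a_x}$ commutes with all the others except possibly the power of $x'$, so it commutes with that one too. This proves \eqref{ePower}.

In \eqref{ePower} we have $c^{2^m}>0$, and every other factor is $\pm1$. Hence $x^{2^ma_x}=-1$ for some member $x$. Then $x$ is odd, and $2^ma_x$ is an odd multiple of $2^{h(x)}$. So either $h(x)>m$, or $h(x)=m$ and $a_x$ is odd. In the second case $w$ anticommutes with $x'$, if $x'$ exists, and therefore $\lev x'\ge l$.
\end{proof}

\subsection{The classification}

In the next two theorems, $G$ is again an arbitrary finite abelian group. The words ``exactly one'' mean that the form of the algebra, the values of $k,\mu,m,l$ occurring in it, and the parameters of $B$ are all uniquely determined.

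\begin{theorem}\label{tList}
A graded division algebra with 1-dimensional identity component is equivalent to exactly one of the algebras
\[
B,\qquad \cO(m,l)\ot B.
\]
A graded division algebra with noncentral 2-dimensional identity component is equivalent to exactly one of the algebras
\[
\cE(2^k;\mu)\ot B,\qquad \cE(2^k;1)\ot\cO(m,l)\ot B\quad\text{with }(m,l)>(1,k).
\]
Here $B$ is even, $k,m\ge1$, $1\le l\le\infty$ and $\mu=\pm1$.
\end{theorem}

\begin{proof}
By Subsection \ref{ssTwo} we may assume that $G$ is a 2-group. Existence is Proposition \ref{pReduce}. For uniqueness, note that $k$ is the level of the partner of the only member of level $0$, so it is an invariant by Lemma \ref{lLevels}. The invariant $\tau$ of Lemma \ref{lType} takes the following values:
\[
\begin{array}{l|l}
R&\tau\\ \hline
B&(1,1)\\
\cO(m,l)\ot B&(m,l)\\ \hline
\cE(2^k;1)\ot B&(1,k)\\
\cE(2;-1)\ot B&(1,1)\\
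\cE(2^k;-1)\ot B,\ k\ge2&(k,0)\\
\cE(2^k;1)\ot\cO(m,l)\ot B&(m,l),\text{ where }(m,l)>(1,k)\text{ and }l\ge1.
\end{array}
\]
So $\dim R_e$, $k$ and $\tau$ determine the factors in front of $B$, with two exceptions. We still have to distinguish $B_1$ from $\cO(1,1)\ot B_2$, and $\cE(2;1)\ot B_1$ from $\cE(2;-1)\ot B_2$, for even $B_1,B_2$.

For this we look at $R^{(1)}$, which is the tensor product of the corresponding subalgebras of the factors. In $\cD(2,2;1,1)$ this subalgebra is $M_2(\R)$. In any other basic factor of an even algebra it is generated by commuting elements with square $1$, so it is a direct sum of copies of $\R$. By \eqref{eSmall}, the simple summands of $R^{(1)}$ are therefore matrix algebras over $\R$ for the first algebra of each exceptional pair, and over $\H$ for the second. So these algebras are not equivalent.

Finally, Lemma \ref{lLevels} gives the levels of all pairs and of all central members of the frame. Removing those that belong to the factors in front of $B$, we obtain the parameters of $B$.
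\end{proof}

\section{Graded division algebras with 4-dimensional identity component}\label{sQuat}

Let $R_e\cong\H$, and let $A$ be the centralizer of $R_e$ in $R$, which is a graded subalgebra. A nonzero $x\in R_g$ acts on $R_e$ by conjugation as some $q\in R_e$ does, so $0\ne q^{-1}x\in A_g$. Since $R_g=R_eq^{-1}x$ and the center of $\H$ is $\R$, we get $\dim A_g=1$. Thus $A$ is a graded division algebra, and multiplication is a graded isomorphism $\H\ot A\to R$, where $\H$ is graded trivially.

An equivalence preserves the identity component and hence its centralizer. So two such algebras are equivalent if and only if their subalgebras $A$ are. Theorem \ref{tList} now gives the last case.

\begin{theorem}\label{tQuat}
A graded division algebra with 4-dimensional identity component is equivalent to exactly one of the algebras
\[
\H\ot B,\qquad \H\ot\cO(m,l)\ot B,
\]
where $B$ is even, $m\ge1$ and $1\le l\le\infty$.\hfill$\square$
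\end{theorem}

\begin{remark}\label{rDict}
The lists of \cite{BZ} are written in terms of products $\cD(\chi)$ of algebras $\cD$, where $\chi$ records their parameters. For even $\chi$, the algebra $\cD(\chi)\ot\R K$ is our $B$. For odd $\chi$, it is $\cO(m,l)\ot B$ with $l<\infty$ and $(m,l)\ne(1,1)$. Here a factor $\cD(2^a,2^b;-1,1)$ is $\cO(a,b)$ and a factor $\cD(2^a,2^b;1,-1)$ is $\cO(b,a)$; for $a=b$ these are one algebra, to be counted once. The factors $\cC(2^m;-1)$ and $\H^{(4)}$ are $\cO(m,\infty)$ and $\cO(1,1)$. The condition $(m,l)>(1,k)$ is the exclusion, in \cite{BZ}, of $\H^{(4)}$ and of the quadruples $(1,l;-1,1)$ with $l\le k$.

In the numbering of the arXiv version of \cite{BZ}, Theorem \ref{tPauli} is thus Theorem 5.1, Theorem \ref{tList} contains Theorems 8.8 and 10.4, and Theorem \ref{tQuat} is Theorem 11.1. The commutative algebras on our lists are $\R K$, $\cC(2^m;-1)\ot\R K$ and $\cP(1)=\C G$, which is Theorem 6.4.
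\end{remark}

\begin{thebibliography}{9}

\bibitem{BEK} Y. Bahturin, A. Elduque and M. Kochetov, \textit{Graded-division algebras over arbitrary fields}, J. Algebra Appl. \textbf{20} (2021), no. 1, 2140009; arXiv:1912.11911.

\bibitem{BZ16} Y. Bahturin and M. Zaicev, \textit{Simple graded division algebras over the field of real numbers}, Linear Algebra Appl. \textbf{490} (2016), 102--123; arXiv:1506.00281.

\bibitem{BZ} Y. Bahturin and M. Zaicev, \textit{Graded division algebras over the field of real numbers}, J. Algebra \textbf{514} (2018), 273--309; arXiv:1611.04000.

\bibitem{Bl} S. R. Blackburn, \textit{Groups of prime power order with derived subgroup of prime order}, J. Algebra \textbf{219} (1999), 625--657.

\bibitem{EK} A. Elduque and M. Kochetov, \textit{Gradings on Simple Lie Algebras}, Math. Surveys Monogr. \textbf{189}, Amer. Math. Soc., 2013.

\bibitem{ER} A. Elduque and A. Rodrigo-Escudero, \textit{Clifford algebras as twisted group algebras and the Arf invariant}, arXiv:1801.07002.

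\bibitem{Ov} V. Ovsienko, \textit{Real Clifford algebras and quadratic forms over $\mathbb{F}_2$: two old problems become one}, arXiv:1601.07664.

\bibitem{RE} A. Rodrigo-Escudero, \textit{Classification of division gradings on finite-dimensional simple real algebras}, Linear Algebra Appl. \textbf{493} (2016), 164--182; arXiv:1506.01552.

\end{thebibliography}

\end{document}
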